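\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\TT{{\mathbb T}}
\newcommand\D{{\mathcal D}}
\newcommand\re{\mathop{\rm Re}\nolimits}
\newcommand\im{\mathop{\rm Im}\nolimits}
\renewcommand\phi{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Analytic and compact composition semigroups via the Schwarz--Pick lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Avicou, Chalendar and Partington which describe when $Af=Gf'$ generates an analytic semigroup on the Hardy or Dirichlet space, and when that semigroup is compact. The proofs rest on Schwarz--Pick estimates for $|G(z)|/(1-|z|^2)$. They also show that, on both spaces, such a semigroup is immediately trace-class as soon as it is eventually compact. Examples show that three conditions in the original statements have to be made more precise.
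\end{abstract}

\section{Introduction}

Since the work of Berkson and Porta \cite{BP}, semigroups of composition operators on the Hardy space $H^2(\DD)$ and the Dirichlet space $\D$ have been studied through their generators, which have the form $Af=Gf'$ (see \cite{CP,siskakis} for surveys). Avicou, Chalendar and Partington characterized the operators of this form that generate analytic semigroups \cite[Thm.~2.8]{ACP16}, and determined which of these semigroups are compact on $H^2(\DD)$ \cite[Thm.~3.13]{ACP16}. For related work on complex time, see \cite{EJ,EST}.

Section~\ref{sec:2} proves the first theorem. The original proof combines the real-time theory of \cite{ACP15}, which uses numerical ranges and the Berkson--Porta representation, with an algebraic test for composition operators and a generation theorem for sectors. Part of the real-time theory was later simplified by Gallardo-Guti\'errez and Yakubovich \cite{GY} and by Arendt and Chalendar \cite{AC}, whose argument we reproduce. We then define $T(\zeta)$ as the time-one operator of the semigroup generated by $\zeta A$. It is a composition operator by construction, and it is holomorphic in $\zeta$ because solutions of $w'=\zeta G(w)$ are. So neither the algebraic test nor the sectorial generation theorem is needed.

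Section~\ref{sec:3} proves the second theorem, and here the saving is greater. The original proof uses Siskakis's criterion for compact resolvents \cite{siskakis}, norm-continuity, the Calkin algebra, Denjoy--Wolff theory and the boundary results of \cite{CDP}. We use none of these. The main observation is that the Schwarz--Pick lemma can be applied in the \emph{time} variable. The argument covers $\D$ as well, and gives a stronger conclusion.

Three conditions in \cite{ACP16} need care: the boundary inequality for $G$ (Remark~\ref{rem:ae}), the limit in the compactness criterion (Example~\ref{ex:limit}), and the size of $\lambda$ in the range condition (Section~\ref{sec:4}). Wherever our statement is more restrictive than the printed one, we show that the printed one fails. These examples play no part in the two proofs.

\section{Analytic semigroups with generator $Gf'$}
\label{sec:2}

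Throughout, $H$ is either $H^2(\DD)$ or $\D$. We write $m$ for normalized area measure, and $\|f\|_\D^2=|f(0)|^2+[f]^2$, where $[f]^2=\int_\DD|f'|^2\,dm$. The function $G:\DD\to\CC$ is holomorphic, and $Af=Gf'$ on $D(A)=\{f\in H: Gf'\in H\}$. We do not assume that $D(A)$ is dense.

\begin{defn}
We say that $G$ \emph{generates a semiflow} $(\phi_t)$ if, for each $z\in\DD$, the solution $w(t)=\phi_t(z)$ of $w'=G(w)$, $w(0)=z$, exists in $\DD$ for all $t\ge0$. The \emph{hyperbolic speed} of $G$ is
\[
v(z)=\frac{|G(z)|}{1-|z|^2}.
\]
\end{defn}

Solutions of holomorphic differential equations are unique, and depend holomorphically on initial values and parameters. In particular, the maps $\phi_t$ are univalent and $\phi_{s+t}=\phi_s\circ\phi_t$.

\subsection{Standard facts}

Put $\Sigma_\theta=\{\zeta\ne0:|\arg\zeta|<\theta\}$. By an \emph{analytic} semigroup we mean a $C_0$-semigroup with a holomorphic extension to some $\Sigma_\theta$ that is bounded on $\Sigma_\theta\cap\DD$. By \emph{quasicontractive} we mean that $\|T(t)\|\le e^{\omega t}$ for some $\omega$. We use three textbook facts (see \cite{ABHN}).
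\begin{enumerate}
\item[(a)] (Lumer--Phillips.) An operator $B$ on a Hilbert space generates a $C_0$-semigroup of contractions if and only if it is dissipative, that is, $\re\langle Bf,f\rangle\le0$ on $D(B)$, and $B-\mu I$ is surjective for one, equivalently every, $\mu$ with $\re\mu>0$.
\item[(b)] If $B$ generates a semigroup $T$ analytic on $\Sigma_\theta$, and $|\alpha|<\theta$, then $e^{i\alpha}B$ generates the $C_0$-semigroup $t\mapsto T(te^{i\alpha})$.
\item[(c)] A locally bounded operator-valued function $T$ is holomorphic if $\langle T(\cdot)f,g\rangle$ is holomorphic for all $f$ and for all $g$ in a total set.
\end{enumerate}

Let $\rho$ be the distance given by the metric $|dz|/(1-|z|^2)$, and let $\delta(z)=\rho(0,z)=\operatorname{artanh}|z|$. The reproducing kernel $k_z$ has squared norm $\cosh^2\delta(z)$ in $H^2(\DD)$ and $1+2\log\cosh\delta(z)$ in $\D$. In both cases $\log\|k_z\|$ is an unbounded function of $\delta(z)$ with derivative in $[0,1]$. Hence
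\begin{equation}\label{eq:kernel}
\lim_{|z|\to1}\|k_z\|=\infty,\qquad \|k_z\|\le e^{\rho(z,w)}\|k_w\|.
\end{equation}
For univalent $\phi:\DD\to\DD$, the operator $C_\phi f=f\circ\phi$ satisfies
\begin{equation}\label{eq:norm}
\|C_\phi\|\le e^{d},\qquad\hbox{where } d=\delta(\phi(0)).
\end{equation}
On $H^2(\DD)$ this is Littlewood's inequality \cite[Cor.~3.7]{CM}. On $\D$, a change of variables gives $[f\circ\phi]\le[f]$, and Cauchy--Schwarz gives $|f(\phi(0))-f(0)|\le(2\log\cosh d)^{1/2}[f]\le d\,[f]$. Thus $\|f\circ\phi\|\le(1+d)\|f\|$.

\subsection{Semigroups in real time}

The distance estimate below is classical; compare the proof of \cite[Thm.~3.1]{ACP15}. Quasicontractivity was proved in \cite{ACP15}; see also \cite[Sec.~3]{GY}.

\begin{lem}\label{lem:speed}
If $G$ generates a semiflow, then
\[
\rho(z,\phi_t(z))\le t\,v(z)\qquad\hbox{and}\qquad\|C_{\phi_t}\|\le e^{|G(0)|t}.
\]
\end{lem}

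\begin{proof}
By the triangle inequality and the Schwarz--Pick lemma, $\rho(z,\phi_t(z))\le n\,\rho(z,\phi_{t/n}(z))$. The right-hand side tends to $t\,v(z)$ as $n\to\infty$. Now take $z=0$ and use \eqref{eq:norm}.
\end{proof}

The next result is from \cite{AC,GY}, and we follow the proof in \cite{AC}.

\begin{prop}\label{prop:real}
If $A$ generates a $C_0$-semigroup $T$, then $G$ generates a semiflow and $T(t)=C_{\phi_t}$.
\end{prop}

\begin{proof}
Let $w:[0,\tau)\to\DD$ be the maximal solution of $w'=G(w)$, $w(0)=z$. For $f\in D(A)$, the function $U(t,\cdot)=T(t)f$ is jointly $C^1$ and satisfies $\partial_tU=G\,\partial_zU$. So, for $t<\tau$, the function $s\mapsto U(t-s,w(s))$ has zero derivative, whence $(T(t)f)(z)=f(w(t))$. A generator has dense domain, so
\[
T(t)^*k_z=k_{w(t)}\qquad(0\le t<\tau).
\]
If $\tau$ were finite, the left-hand side would be bounded. By \eqref{eq:kernel}, $w$ would then stay in a compact subset of $\DD$, contrary to maximality.
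\end{proof}

\subsection{Analytic semigroups on the Hardy and Dirichlet space}

Conditions 1--4 below are those of \cite[Thm.~2.8]{ACP16}. We have made explicit the lower bound on $\lambda$ that the Lumer--Phillips theorem requires; see Section~\ref{sec:4}.

\begin{thm}\label{thm:main}
The following conditions are equivalent.
\begin{enumerate}
\item $A$ generates a quasicontractive analytic semigroup on $H$.
\item $A$ generates an analytic semigroup on $H$ whose members, for complex as well as real times, are composition operators.
\item For some $\theta\in(0,\pi/2)$, each of $A$, $e^{i\theta}A$, $e^{-i\theta}A$ generates a $C_0$-semigroup of composition operators on $H$.
\item For some $\theta\in(0,\pi/2)$, the number
\[
M=\sup\{\re\langle e^{\pm i\theta}Af,f\rangle: f\in D(A),\ \|f\|=1\}
\]
is finite, and $A-\lambda I$ is surjective for some $\lambda>M/\cos\theta$.
\item $A$ generates an analytic semigroup on $H$.
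\end{enumerate}
\end{thm}

\begin{proof}
For $\zeta\neq0$, the operator $\zeta A$ is the one associated with $\zeta G$, so the two preceding results apply to it. Clearly each of 1 and 2 implies 5.

\smallskip\noindent
$5\Rightarrow3$. Combine (b) with Proposition~\ref{prop:real}.

\smallskip\noindent
$3\Rightarrow4$. By Proposition~\ref{prop:real} and Lemma~\ref{lem:speed}, the three semigroups have norm at most $e^{|G(0)|t}$. By (a), $M\le|G(0)|$ and $A-\lambda I$ is surjective for all $\lambda>|G(0)|$.

\smallskip\noindent
$4\Rightarrow1$ and $2$. Put $\omega=M/\cos\theta$, so that $e^{\pm i\theta}(A-\omega I)$ are dissipative. Each $\zeta\in\Sigma_\theta$ is a positive combination of $e^{\pm i\theta}$, so $\zeta(A-\omega I)$ is dissipative too. By (a) with $\mu=\zeta(\lambda-\omega)$, the operator $\zeta A$ generates a $C_0$-semigroup whose value $T(\zeta)$ at time $1$ satisfies $\|T(\zeta)\|\le e^{\omega\re\zeta}$. For real $\zeta$ this recovers the semigroup generated by $A$.

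By Proposition~\ref{prop:real}, $T(\zeta)=C_{\phi_\zeta}$, where $\phi_\zeta(z)$ is the value at time $1$ of the solution of
\[
w'=\zeta G(w),\qquad w(0)=z.
\]
This value is holomorphic in the parameter $\zeta$. Hence so is $\langle T(\zeta)f,k_z\rangle=f(\phi_\zeta(z))$, and $T$ is holomorphic by (c).
\end{proof}

\subsection{Conditions on $G$, and groups}

For $0\le r<1$ and $\xi\in\TT$, put
\[
u_G(r,\xi)=\frac{\re(\overline\xi G(r\xi))}{1-r^2}.
\]
This is the derivative of $\delta(w(t))$ when a solution of $w'=G(w)$ passes through $r\xi\ne0$. The following lemma is the radial case of the hyperbolic monotonicity of generators studied by Reich and Shoikhet \cite{RS}.

\begin{lem}\label{lem:mono}
If $G$ generates a semiflow, then $u_G(r,\xi)$ is non-increasing in $r$.
\end{lem}

\begin{proof}
For $0<r<s<1$, the Schwarz--Pick lemma gives
\[
\delta(\phi_t(s\xi))-\delta(\phi_t(r\xi))\le\rho(\phi_t(s\xi),\phi_t(r\xi))\le\rho(s\xi,r\xi),
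\]
with equality at $t=0$. Differentiate at $t=0$. The case $r=0$ follows by continuity.
\end{proof}

Say that $G$ \emph{points inwards} if $\limsup_{|z|\to1}\re(\overline zG(z))\le0$. This condition is known to characterize generators of semiflows (see \cite{ARS} and \cite[Chap.~10]{BCD}), and we include the argument. The result corresponds to \cite[Cor.~2.9, Prop.~2.10]{ACP16}.

\begin{cor}\label{cor:G}
The operator $A$ generates a $C_0$-semigroup if and only if $G$ points inwards. It generates an analytic semigroup if and only if $e^{\pm i\theta}G$ point inwards for some $\theta\in(0,\pi/2)$, and a $C_0$-group if and only if $\pm G$ do. A function $G\in H^1(\DD)$ points inwards if and only if $\re(\overline zG(z))\le0$ a.e.\ on $\TT$.
\end{cor}

\begin{proof}
If $A$ is a generator, then $u_G\le|G(0)|$ by Proposition~\ref{prop:real} and Lemma~\ref{lem:mono}, so $G$ points inwards. For the converse, the holomorphic function $P(z)=(G(z)-G(0))/z+\overline{G(0)}z$ satisfies
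\[
\re(\overline zG(z))=|z|^2\re P(z)+(1-|z|^2)\re(\overline zG(0)).
\]
By the maximum principle, $G$ points inwards exactly when $\re P\le0$ on $\DD$. For $G\in H^1(\DD)$, the Poisson formula shows that this is equivalent to the inequality on $\TT$.

If $\re P\le0$, then $u_G\le|G(0)|$. So $\delta$ grows at most linearly along solutions, and $G$ generates a semiflow. As $t\to0$, we have $C_{\phi_t}f\to f$ pointwise and $\limsup\|C_{\phi_t}f\|\le\|f\|$, so $C_{\phi_t}f\to f$ in $H$. For $f,g\in H$, evaluation at points shows that $C_{\phi_t}f-f=\int_0^tC_{\phi_s}g\,ds$ for all $t$ if and only if $g=Gf'$. Thus $A$ generates $(C_{\phi_t})$.

The statement on groups follows at once. If $e^{\pm i\theta}G$ point inwards, then so does their sum $2G\cos\theta$, and so Theorem~\ref{thm:main} gives the analytic case.
\end{proof}

\begin{rem}\label{rem:ae}
The inequalities on $\TT$ are necessary for every $G$, since $\re P\le0$ ensures radial limits a.e. Their sufficiency needs a hypothesis such as $G\in H^1(\DD)$, as was noted for real time in \cite[Sec.~4.2]{CP}. For sectors, take $G(z)=z(1+z)^2/(1-z)^2$. Then $\overline zG(z)$ is negative a.e.\ on $\TT$, and $D(A)$ is dense, as it contains all primitives of the functions $z^k(1-z^n)^2$. But $u_G(r,1)>u_G(0,1)$, so $A$ is not a generator.
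\end{rem}

\section{Compactness}
\label{sec:3}

\subsection{Compactness in the analytic case}

Immediate compactness of $T$ means compactness of $T(t)$ for every $t>0$, and eventual compactness means the same for all large $t$. For $H=H^2(\DD)$, the equivalence of 1--3 below is \cite[Thm.~3.13]{ACP16}, with the limit understood non-tangentially.

\begin{thm}\label{thm:compact}
Suppose that $A$ generates an analytic semigroup $T(t)=C_{\phi_t}$ on $H$. The following conditions are equivalent.
\begin{enumerate}
\item $T$ is immediately compact.
\item $T$ is eventually compact.
\item For each $\xi\in\TT$, $|G(z)/(z-\xi)|\to\infty$ as $z\to\xi$ non-tangentially.
\item $v(z)\to\infty$ as $|z|\to1$.
\item $\|\phi_t\|_\infty<1$ for every $t>0$.
\end{enumerate}
When they hold, $T(t)$ is trace-class for every $t>0$.
\end{thm}

\begin{proof}
Take $\theta$ and $\phi_\zeta$ from the proof of Theorem~\ref{thm:main}. The implication $1\Rightarrow2$ is trivial.

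\smallskip\noindent
$2\Rightarrow4$. Let $T(t)$ be compact. As $|z|\to1$, the vectors $k_z/\|k_z\|$ tend weakly to $0$, by \eqref{eq:kernel} and the density of the polynomials. So Lemma~\ref{lem:speed} and \eqref{eq:kernel} give
\[
e^{-tv(z)}\le\frac{\|k_{\phi_t(z)}\|}{\|k_z\|}=\frac{\|T(t)^*k_z\|}{\|k_z\|}\longrightarrow0.
\]

\smallskip\noindent
$4\Rightarrow5$. The map $\zeta\mapsto\phi_\zeta(z)$ sends the disc $|\zeta-t|<t\sin\theta$ into $\DD$, and its derivative at $t$ is $G(\phi_t(z))$. By the Schwarz--Pick lemma,
\[
v(\phi_t(z))\le\frac1{t\sin\theta}\qquad(z\in\DD).
\]
Thus $\phi_t(\DD)$ lies in a sublevel set of $v$, which is a compact subset of $\DD$.

\smallskip\noindent
$5\Rightarrow1$. In both spaces, $\|T(t)z^n\|=\|\phi_t^n\|\le n\|\phi_t\|_\infty^{n-1}\|\phi_t\|$ for $n\ge1$, and this is summable. The monomials form an orthogonal basis and have norm at least $1$, so $T(t)$ is trace-class.

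\smallskip\noindent
$4\Rightarrow3$. In a non-tangential region, $|z-\xi|\le C(1-|z|^2)$.

\smallskip\noindent
$3\Rightarrow4$. Put $u_\pm=u_{e^{\pm i\theta}G}$. These are the components of $\overline\xi G(r\xi)/(1-r^2)$ in two independent directions, so on each radius at least one of them is unbounded. By Lemma~\ref{lem:mono}, $\min(u_+,u_-)$ therefore decreases to $-\infty$ as $r\to1$. It is continuous in $\xi$, so the convergence is uniform on $\TT$ by Dini's theorem. Finally, $v(r\xi)\ge-\min(u_+,u_-)$.
\end{proof}

In particular, the two conditions shown to be equivalent in \cite[Thm.~3.14]{ACP16} always hold under the hypotheses of that theorem.

\subsection{An example}

The limit in condition 3 is printed in \cite{ACP16} without restriction on the approach. In that form the condition is sufficient, by Theorem~\ref{thm:compact}, but it is not necessary.

\begin{ex}\label{ex:limit}
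Let $\xi_n=e^{i/n}$ and
\[
F(z)=\sum_{n\ge1}2^{-n}\frac{\xi_n+z}{\xi_n-z},\qquad G(z)=-zF(z)^{-1/2}.
\]
Since $\re F>0$, the functions $e^{\pm i\pi/4}G$ point inwards, and $A$ generates an analytic semigroup. Since $|F(z)|\le2/(1-|z|)$, we have $v\to\infty$, so the semigroup is immediately compact. However, $G$ has radial limit $0$ at each $\xi_n$, and hence $\liminf_{z\to1}|G(z)/(z-1)|=0$.
\end{ex}

\section{The range condition}
\label{sec:4}

Condition 4 of Theorem~\ref{thm:main} is printed in \cite{ACP16} with $\lambda>0$ in place of $\lambda>M/\cos\theta$. Our version implies the printed one, since $A1=0$ gives $M\ge0$. We show that, for densely defined $A$, the converse holds on $\D$ and fails on $H^2(\DD)$.

\subsection{The Dirichlet space}

The test functions in the next proof come from \cite[Prop.~4.1]{ACP15}.

\begin{prop}
If $H=\D$, then any $\lambda>0$ may be used in condition 4.
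\end{prop}

\begin{proof}
For $f\in D(A)$ we have $\langle Af,f\rangle=q(f)+G(0)f'(0)\overline{f(0)}$, where, in terms of Taylor coefficients, $q(f)=\sum_{n\ge1}(Gf')_n\overline{(f')_{n-1}}$. Define $f_k\in D(A)$ by $f_k'=z^kf'$ and $f_k(0)=0$. Then $\langle Af_k,f_k\rangle=q(f)$ and $\|f_k\|\to0$. So $M<\infty$ forces $\re(e^{\pm i\theta}q(f))\le0$.

For the equivalent Hilbert norm $(\epsilon^2|f(0)|^2+[f]^2)^{1/2}$, the constant $M$ is therefore at most $\epsilon|G(0)|$, which is less than $\lambda\cos\theta$ for small $\epsilon$. The last step in the proof of Theorem~\ref{thm:main}, carried out in this norm, gives condition 5.
\end{proof}

\subsection{The Hardy space}

\begin{prop}
There is a function $G$ for which $A$ is densely defined on $H^2(\DD)$, $M$ is finite for $\theta=\pi/8$, and $A-\lambda I$ is surjective for all small $\lambda>0$, but $A$ generates no $C_0$-semigroup.
\end{prop}

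\begin{proof}
Let $E$ and $\mu$ be the images of the middle-thirds Cantor set and its natural probability measure under $x\mapsto e^{ix}$. A disc of radius $r\le2$ centred on $E$ has $\mu$-measure comparable to $r^d$, where $d=\log2/\log3$. Put $\nu=1/(1-d)\in(9/4,11/4)$ and
\[
F(z)=\int\frac{\xi+z}{\xi-z}\,d\mu(\xi),\qquad G(z)=zF(z)^{-\nu}.
\]
Since $G(0)=0$ and $G'(0)=1$, Proposition~\ref{prop:real} and Lemma~\ref{lem:mono} show that $A$ is not a generator.

Write $y=1-|z|^2$, $\sigma=\operatorname{dist}(z,E)$ and $W=y|F|^\nu$. Summing over dyadic annuli about $z$ gives $y\sigma^{d-2}\lesssim\re F\le|F|\lesssim\sigma^{d-1}$, whence
\begin{equation}\label{eq:W}
(y/\sigma)^{\nu+1}\lesssim W\lesssim y/\sigma\le2.
\end{equation}

\emph{Range and domain.} For $r\le\ell$, the part of a Carleson box of side $\ell$ where $\sigma\le r$ has area $O((\ell/r)^dr^2)$. So the integral of $1/\sigma$ over the box is $O(\ell)$. Carleson's embedding theorem \cite{garnett} and \eqref{eq:W} now give
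\begin{equation}\label{eq:carleson}
\int_\DD|h|^2|F|^\nu\,dm\lesssim\|h\|^2\qquad(h\in H^2(\DD)).
\end{equation}
Recall that $\|f-f(0)\|^2\asymp\int y|f'|^2\,dm$. As $W$ is bounded, $Jh(z)=\int_0^zF^\nu h$ defines a bounded operator from $H^2(\DD)$ into $zH^2(\DD)$. We have $(A-\lambda I)Jh=zh-\lambda Jh$ and $(A-\lambda I)1=-\lambda$. Thus $A-\lambda I$ is surjective for $0<\lambda<1/\|J\|$. For a polynomial $p$, dominated convergence shows that $J(p(F+\epsilon)^{-\nu})\to\int_0^zp$ in norm as $\epsilon\downarrow0$. So $D(A)$ is dense.

\emph{Numerical range.} Fix a sign, and put $L=\nu\log F\mp i\theta$ and $b=\im L$. Then $|b|<3\pi/2$, and $y|L'|\le2\nu$ by the Schwarz--Pick lemma. For $f\in D(A)$, the function $g=F^{-\nu/2}f'$ lies in $L^2(m)$, by \eqref{eq:carleson} with $h=F^{-\nu}f'$. Comparing Taylor coefficients gives $\langle Af,f\rangle=\int F^{-\nu}|f'|^2\,dm$. Hence
\[
\re\langle e^{\pm i\theta}Af,f\rangle=\int|g|^2\cos b\,dm,\qquad\hbox{while}\qquad\int|g|^2W\,dm\lesssim\|f\|^2.
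\]
It remains to bound the first integral above by a multiple of the second.

By \eqref{eq:W}, there is an $\epsilon>0$ such that $y\le\sigma/2$ wherever $W\le\epsilon$. At such points
\[
-\re(zF'(z))=\int\frac{(1+|z|^2)|\xi-z|^2-y^2}{|\xi-z|^4}\,d\mu(\xi)\ge\frac{3\re F(z)}{4y}.
\]
On $S=\{W\le\epsilon,\ |b|\le\pi\}$ we also have $|\arg F|\le(\pi+\theta)/\nu<\pi/2$. Therefore $y|L'|\asymp1$ on $S$.

Let $\psi(x)=1+\cos x$ for $|x|\le\pi$, and $\psi(x)=0$ otherwise. Then $\psi'$ is Lipschitz, and $\cos x+\psi''(x)\le0$ for almost all $|x|<3\pi/2$. Take a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,\epsilon/2]$ and to $0$ on $[\epsilon,\infty)$. The function $\Psi=\chi(W)\psi(b)\ge0$ is supported in $S$. Since $\log W=\log y+\re L$, it satisfies $y|\nabla\Psi|+y^2|\Delta\Psi|\lesssim1$. The compactly supported cut-offs $\eta_n=1-\chi(ny)$ satisfy the same bounds uniformly in $n$. As $|g/L'|^2$ is subharmonic near $S$, Green's formula gives
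\[
\int_S|g/L'|^2\,\Delta(\eta_n\Psi)\,dm\ge0.
\]
The integrands are $O(|g|^2)$. Letting $n\to\infty$, we get $\int|g|^2\Theta\,dm\ge0$, where $\Theta=\Delta\Psi/|L'|^2$ on $S$ and $\Theta=0$ elsewhere. Now $\Theta$ is bounded, and equals $\psi''(b)$ a.e.\ where $W<\epsilon/2$. So $\cos b+\Theta\le CW$ a.e., and
\[
\int|g|^2\cos b\,dm\le\int|g|^2(\cos b+\Theta)\,dm\le C\int|g|^2W\,dm.\qedhere
\]
\end{proof}

\end{document}
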